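# Automorphic Lie Algebras and the reduction problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Automorphic Lie Algebras were introduced in order to construct reductions of Lax pairs. This paper proves a converse. We consider any Lax pair in two independent variables whose spectral parameter lies on an algebraic curve and whose poles are fixed. No condition is placed on the type of the poles. Each simple factor of its differential Galois algebra is shown to be *one-sided*, *rigid*, or *generic in an Automorphic Lie Algebra*. In the last case it contains as many arbitrary functions as that algebra allows. For the chiral systems of Zakharov and Mikhailov and for the $N$-wave equations, this solves the reduction problem for completely reducible reductions, up to finitely many constants. Every such reduction is composed of a subalgebra, finite reduction groups, and constraints of Pohlmeyer type on characteristic integrals.

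**AMS Subject Classification Numbers:** 17B65, 17B80, 37K30, 12H05.

## 1 Introduction

Let a finite group $G$ act on a compact Riemann surface $C$ and on a simple Lie algebra $\mathfrak s$, and let $\Gamma\subset C$ be a finite $G$-stable set. The equivariant meromorphic maps $C\to\mathfrak s$ with poles in $\Gamma$ form the Automorphic Lie Algebra (ALiA)
$$\mathfrak A=(\mathfrak s\otimes\mathcal M(C))^G_\Gamma .$$

These algebras come from the *reduction problem* [ZM, ZS, M], which asks for all constraints that can be imposed consistently on a general system with a Lax pair. Mikhailov [M] observed that one may require the pair to be invariant under a finite group. Lombardo and Mikhailov [LM] introduced ALiAs as the Lie algebras in which such pairs take their values.

Subsequent work classified the algebras. Lombardo and Sanders [LS] and Bury and Mikhailov [BM] treated $\mathfrak{sl}_2$. Knibbeler, Lombardo and Sanders [KLS] treated $\mathfrak{sl}_n$ for the polyhedral groups, and found that the algebra does not remember the group. Knibbeler [K] gave a uniform construction of normal forms on the sphere. Reductions of group type have been listed for many systems, for instance in [GGIK], and the method was extended to nonlocal reductions in [V].

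All of this work starts from a group. The original problem also asks whether there are other reductions, and for relativistic systems there are. Pohlmeyer [P] fixes the eigenvalues of the chiral currents. The uniton equations [U] make the Lax pair gauge trivial but retain arbitrary functions. We know of no published result that describes all reductions of these systems.

The aim of this paper is to give such a description. Informally it reads as follows (see Theorem 6.1).

*A completely reducible reduction of a chiral or $N$-wave system has a Lax pair which is gauge equivalent to an abelian pair plus a sum of pairs in Automorphic Lie Algebras. Apart from constraints on its characteristic integrals, it imposes nothing further that lowers the number of arbitrary functions.*

The main results are the following.

1. Every Lax pair with fixed poles has an automorphic normal form, whose simple parts are one-sided, rigid or generic (Theorem 5.1).
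2. The reduction group need not be assumed. Its field of automorphic functions is the endomorphism ring of a module of variations (Theorem 4.4).
3. A completely reducible reduction of a chiral or $N$-wave system depends on exactly $c+\sum_i\nu_i$ arbitrary functions. Here $c$ counts characteristic integrals and the $\nu_i$ are the irregularities of the generic parts (Theorem 6.1).

Several tools are adapted from earlier work. The pairing of Section 3 is an algebraic form of the expansion in squared eigenfunctions [Ka]. Gauge invariant variations of Lax pairs were studied by Marvan [Ma], and Lax equations on arbitrary curves by Krichever [Kr]. The use of leading symbols and canonical densities follows the symmetry approach [MSY]. The passage to $K((\partial^{-1}))$ is a local Fourier transform.

Section 2 fixes the setting, and Section 3 measures the arbitrary functions in a Lax pair. Section 4 contains the central argument. The normal form is obtained in Section 5 and applied in Section 6. Two local lemmas are proved in the appendices.

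## 2 Lax pairs and Automorphic Lie Algebras

### 2.1 Arbitrary functions

Let $K$ be an algebraically closed field of characteristic zero with commuting derivations $\partial_x,\partial_t$. Let $k$ be its field of constants. A *vector field* is a nonzero element of $K\partial_x+K\partial_t$. An *integral* is an element of $K$ killed by some vector field with coefficients in $k$. We call the Kähler differential $\delta:K\to\Omega_{K/k}$ the *variation*. It commutes with $\partial_x$ and $\partial_t$.

We assume that $\Omega_{K/k}$ is finitely generated over $K[\partial]$ for some $\partial\in k\partial_x+k\partial_t$. This holds for the field of jets of an evolution system and of any reduction of it. A good filtration of $\Omega_{K/k}$ then grows at most linearly. Hence, for all but finitely many directions $\partial$, the module is finitely generated and has the same rank $d$. By [J], $d$ is the differential transcendence degree of $K$, that is, the *number of arbitrary functions* in a non-characteristic Cauchy problem. We fix such a direction $\partial\in\partial_x+k\partial_t$.

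Let $Q$ be the skew field of fractions of $K[\partial]$ and put $\mathcal Q=Q[\partial_t]$. For a $K[\partial,\partial_t]$-module $X$ write $X_Q=Q\otimes_{K[\partial]}X$, which is a $\mathcal Q$-module. Set
$$\Omega=(\Omega_{K/k})_Q,\qquad \dim_Q\Omega=d.$$
An element $f$ is differentially algebraic over a differential subfield $K_1\supset k$, with respect to $\partial$, exactly when $\delta f\in Q\,\delta K_1$.

An *admissible extension* of $K$ is a finite tower of algebraic closures of Picard–Vessiot extensions. It has finite transcendence degree and the same constants, and it changes $\Omega$ only by extension of scalars. It amounts to adjoining finitely many constants of integration.

### 2.2 Lax modules

Let $E=k(C)$ be the function field of a smooth projective curve, and put $R=K\otimes_kE$. This is the ring of rational functions on $C_K$ with poles at constant points only. Let $\mathfrak g$ be a semisimple Lie algebra.

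**Definition 2.1.** A *Lax pair* is a form $\mathcal L=U\,dx+V\,dt$ with $U,V\in\mathfrak g\otimes R$ and $[\partial_x-U,\partial_t-V]=0$. A *Lax module* over $E$ is a finitely generated $R$-module with commuting actions of $\partial_x,\partial_t$ that satisfy the Leibniz rule. A *Lax algebra* is a Lax module with a horizontal Lie bracket which is generically a form of a simple Lie algebra $\mathfrak s$.

A Lax pair defines the adjoint module $N=\mathfrak g\otimes R$. Similarly, a Lax pair with $U,V\in\mathfrak A\otimes K$ defines a Lax algebra over the field of automorphic functions. ALiAs are taken over $k$ throughout.

The ring $R$ has no nontrivial differential ideals. So Lax modules are projective and form a Tannakian category. After extension of $E$ to $\bar E$, a Lax module $M$ has a Galois group (see [PS], including Appendix D). The Lie algebra of this group corresponds to a Lax submodule $\mathfrak h(M)\subset\operatorname{End}M$. We enlarge $E$ so that the submodules we use are defined over it.

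**Lemma 2.1.** *The Galois group of a Lax module is connected.*

*Proof.* A finite quotient gives a finite algebra over $K\otimes\bar E$ which is a domain and carries the derivations. Its discriminant is a nonzero differential ideal, so the algebra is étale. It therefore comes from a cover of a curve over $K$ branched only at constant points. In characteristic zero such a cover is defined over $k$ [SGA1, XIII 4.6]. Hence it splits over $\bar E$, and the quotient is trivial. ∎

Call a Lax algebra *simple* if its Galois group is the adjoint group of $\mathfrak s$. It is then irreducible over every extension of $E$. By Lemma 2.1, the simple quotients $N_1,N_2,\dots$ of the Lie algebra $\mathfrak h(N)$ are simple Lax algebras. We call them the *factors* of $\mathcal L$. We write $\mathfrak n\subset\mathfrak h(N)$ for the submodule given by the unipotent radical, and call $\mathcal L$ *completely reducible* if $\mathfrak n=0$.

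**Lemma 2.2.** *Let $M=K\otimes_{K_1}M_1$ be a Lax algebra, where $K_1\supset k$ is an algebraically closed subfield and $M_1$ is a Lie algebra over $K_1\otimes E$. Then*
$$M_1\cong(\mathfrak s\otimes k(\tilde C))^G\otimes K_1$$
*for a Galois cover $\tilde C\to C$ with group $G$. In this form $M$ is defined by a Lax pair in an ALiA.*

*Proof.* The discriminant of the Killing form generates a differential ideal, so it is a unit. Thus $M_1$ comes from a form of $\mathfrak s$ over $C_{K_1}$ with finitely many constant points removed.

Forms of $\mathfrak s$ over a smooth affine curve over an algebraically closed field of characteristic zero are quasi-split, and are classified by their $\operatorname{Out}(\mathfrak s)$-covers ([H]; see [CGP, Section 3]). This cover is defined over $k$, as in Lemma 2.1, which gives the isomorphism.

The given actions of $\partial_x,\partial_t$ differ from the coefficientwise ones by derivations of the bracket. These are inner, and they define $U$ and $V$. ∎

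**Remark 2.1.** Here $G$ acts on $\mathfrak s$ by diagram automorphisms, and $\tilde C$ may be replaced by any larger Galois cover. An inner action is absorbed by a gauge transformation once $\Gamma$ is enlarged. This agrees with the group independence found in [KLS].

### 2.3 Exponents

For $p\in C(k)$ with local parameter $s\in E$, put $\hat M_p=M\otimes_R K((s))$. The following lemma is proved in Appendix A.

**Lemma 2.3.** *After replacing $s$ by a root, there is a canonical decomposition $\hat M_p=\bigoplus_\theta\hat M_p^\theta$. Here $\theta$ runs over closed one-forms in $dx,dt$ with coefficients in $s^{-1}K[s^{-1}]$. Each $\hat M_p^\theta$ has a $K[[s]]$-lattice $\Lambda^\theta$ stable under $D-\theta(D)$ for all vector fields $D$. The decomposition respects morphisms, duals and tensor products.*

We call the $\theta$ *exponents*, the summands *blocks*, and $\bigoplus\Lambda^\theta$ an *adapted lattice*. The module $M$ extends to a vector bundle on $C_K$, which is stable under both derivations at almost every $p$. After modifying it at the remaining points we obtain an *adapted bundle* $\mathcal V$. Its lattice at each $p$ is the intersection of $\hat M_p$ with an adapted lattice.

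**Definition 2.2.** The *irregularity* of $M$ is
$$\nu(M)=\sum_p\sum_\theta\deg\theta\cdot\dim\hat M_p^\theta,$$
where $\deg\theta$ is the pole order in the original parameter. The module is *one-sided* if some vector field $D$ satisfies $\theta(D)=0$ for all exponents. Otherwise it is *two-sided*.

Extending $E$ multiplies $\nu$ by the degree of the extension. Excluding finitely many more directions, we assume that $\theta(\partial)$ has a pole of order $\deg\theta$ for every nonzero exponent of the modules under discussion.

**Lemma 2.4.** $\dim_QM_Q=\nu(M)$.

*Proof.* Both sides scale in the same way under extension of $E$, so we may assume that no roots of $s$ are needed. Let $\Sigma\ne\emptyset$ be a finite set containing all points with nonzero exponents. Choose $j$ with $H^1(\mathcal V(j\Sigma))=0$.

Let $L_n$ consist of the sections of $\mathcal V$ off $\Sigma$ whose $\theta$-components on $\Sigma$ lie in $s^{-j-n\deg\theta}\Lambda^\theta$. For $n\ge1$ the space $L_n/L_{n-1}$ has dimension $\nu(M)$, and $\partial$ maps it bijectively to $L_{n+1}/L_n$. So $L=\bigcup L_n$ has rank $\nu(M)$ over $K[\partial]$.

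The quotient $M/L$ embeds in a direct sum of quotients of the blocks $\hat M_p^0$ by stable lattices. These are torsion modules. ∎

**Lemma 2.5.** *Let $M$ be irreducible with $\nu(M)>0$.*

(a) *$M\subset M_Q$, and every nonzero $R[\partial,\partial_t]$-submodule of $M_Q$ contains $M$.*

(b) *$M_Q\cong S^m$ for a simple $\mathcal Q$-module $S$.*

(c) *If $M$ is two-sided, then no nonzero finite-dimensional $K$-subspace of $M_Q$ is stable under a vector field.*

*Proof.* (a) The kernel of $M\to M_Q$ is a proper submodule, so it is zero. Every nonzero element of $M_Q$ has a nonzero $K[\partial]$-multiple in $M$.

(b) By (a), the $E$-translates of a simple $\mathcal Q$-submodule span $M_Q$.

(c) If $X$ is finite-dimensional and $D$-stable, then so is $X+\partial X+\partial_tX$. So the union of such subspaces is an $R[\partial,\partial_t]$-submodule. If it is nonzero, it contains $M$. But on a block with $\theta(D)\ne0$, the operator $D$ raises the pole order of every nonzero vector, and $M$ has a nonzero projection to that block. ∎

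## 3 Variations of a Lax pair

### 3.1 The module of variations

For a quotient $\mathcal Q$-module $\mathcal W$ of $\Omega$, let $\hat M_p\hat\otimes\mathcal W$ denote the Laurent series with coefficients in $\mathcal W$. The operator $\partial$ is bijective on this space. On a block where $\theta(\partial)$ has a pole, this follows from the leading term. On any other block, $\partial$ preserves a lattice and acts on each graded piece as $\partial-A_0$, with $A_0$ a matrix over $K$. Such an operator is an invertible matrix over $Q$.

A *connection* on $M$ is an $E$-linear map $\Delta:M\to M\otimes_K\Omega$ with $\Delta(fY)=Y\otimes\delta f+f\Delta Y$ for $f\in K$. Since $M$ is projective, connections exist, even with coefficients in the image of $\Omega_{K/k}$.

By the bijectivity just noted, applied to $\operatorname{End}M$, there is a unique continuous connection $\Delta_p$ on $\hat M_p$ that commutes with $\partial$. In a basis where $\partial$ acts as $\partial-A$, it is given by
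$$\Delta_p=\delta-z,\qquad \partial z-[A,z]=\delta A. \tag{1}$$
It commutes with $\partial_t$, with morphisms and with tensor operations, because in each case the defect is killed by $\partial$. By (1), it preserves an adapted lattice modulo the variations of the exponents. Let $\Omega^{\exp}(M)$ be the $\mathcal Q$-module generated by the variations of the coefficients of all exponents.

**Definition 3.1.** Fix a nonzero rational differential $\varpi$ on $C$. For $Y\in\operatorname{End}M$ put
$$\Phi(Y)=\sum_{p\in C(k)}\operatorname{Res}_p\operatorname{tr}\big(Y(\Delta_p-\Delta)\big)\,\varpi\ \in\Omega .$$
The *module of variations* $\Omega(M)$ is the $Q$-span of the image of $\Phi$. For a Lax pair we also write $\Omega(\mathcal L)$ and $\nu(\mathcal L)$.

The sum is finite, since $\Delta_p$ and $\Delta$ both preserve $\mathcal V$ at almost every $p$.

**Lemma 3.1.**

(a) *$\Phi$ is independent of $\Delta$ and is $K[\partial,\partial_t]$-linear. The module $\Omega(M)$ is unchanged by finite extensions of $E$. If $M$ is defined by a Lax pair with coefficients in a differential subfield $K_1$, then $\Omega(M)\subset Q\,\delta K_1$.*

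(b) *Modulo $\Omega(M)$, all the $\Delta_p$ come from a single connection on $M$.*

(c) *$\Phi$ factors through the trace pairing $\operatorname{End}M\to\mathfrak h(M)^\vee$. For a Lax algebra, $Y\mapsto\Phi(\operatorname{ad}Y)$ maps $M_Q$ onto $\Omega(M)$, so $\dim_Q\Omega(M)\le\nu(M)$.*

(d) *$\Omega(N)$ contains $\sum_j\Omega(N_j)$, and the quotient has dimension at most $\nu(\mathfrak n)$.*

*Proof.* (a) The difference of two connections lies in $\operatorname{End}M\otimes\Omega$, and so do $[\partial,\Delta]$ and $[\partial_t,\Delta]$. The residue theorem gives the first assertion. After extension of $E$, the new $\Phi$ is the old one composed with the field trace, which is surjective. For the last assertion take $\Delta=\delta$. Modulo $Q\,\delta K_1$ it commutes with $\partial$, so it equals every $\Delta_p$.

(b) Let $\Sigma$ be an effective divisor of constant points. The family $(\Delta_p-\Delta)$ defines a class in $H^1(\mathcal End\,\mathcal V(-\Sigma))\otimes\Omega/\Omega(M)$. This class vanishes by Serre duality. So the family is approximated to order $\Sigma$ by an element of $\operatorname{End}M\otimes\Omega/\Omega(M)$. For large $\Sigma$ the bundle $\mathcal End\,\mathcal V(-\Sigma)$ has no sections. The approximation is then independent of $\Sigma$, and hence exact.

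(c) By Chevalley's theorem, $\mathfrak h(M)$ is the stabiliser of a Lax submodule $W$ of a tensor construction $T$ on $M$. So $\operatorname{End}M/\mathfrak h(M)$ embeds in $\operatorname{Hom}(W,T/W)$, and it is a direct summand as an $R$-module.

Every $\Delta_p$ preserves $W$. Hence $\Delta_p-\Delta$ induces the same map $W\to T/W\otimes\Omega$ as $-\Delta$, independently of $p$. We may therefore change $\Delta$ so that $\Delta_p-\Delta\in\mathfrak h(M)\hat\otimes\Omega$ for all $p$. This gives the factorisation. For a Lax algebra we have $\mathfrak h(M)\subset\operatorname{ad}M$, and the Killing form is nondegenerate.

(d) With $\Delta$ chosen as in (c), both $\Delta$ and $\Delta_p$ induce connections on $N_j$. So the restriction of $\Phi$ to $N_j^\vee\subset\mathfrak h(N)^\vee$ spans $\Omega(N_j)$. The quotient $\mathfrak h(N)/\mathfrak n$ is the sum of the $N_j$ and a centre. The centre is a trivial Lax module by Lemma 2.1, so it has irregularity zero. Now apply Lemma 2.4. ∎

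### 3.2 Fields of definition

By Lemma 3.1(a), a Lax pair contains at least $\dim_Q\Omega(M)$ arbitrary functions in every gauge. The next lemma gives the converse, up to the exponents.

**Lemma 3.2.** *Let $M$ be a Lax algebra. After an admissible extension the following hold.*

(a) *If $\theta(D)=0$ for all exponents, then $M$ is defined by a Lax pair $\mathcal L$ in an ALiA with $\mathcal L(D)=0$.*

(b) *In all cases, $M$ is defined by a Lax pair in an ALiA whose coefficients have their variations in $\Omega(M)+\Omega^{\exp}(M)$.*

*Proof.* In case (a), let $\epsilon$ be the derivation $D$ of $K$, and let $\nabla$ be its action on $M$. In case (b), let $\epsilon$ be $\delta$ modulo $\Omega(M)+\Omega^{\exp}(M)$, and let $\nabla$ be the connection of Lemma 3.1(b). In both cases $\nabla$ respects the bracket and preserves $\mathcal V$. The field $K_1=\ker\epsilon$ is algebraically closed.

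Choose a point $p$ with zero exponents, and $j$ such that $\mathcal V(jp)$ is generated by its space $H$ of global sections. For large $n$, the space $H$ embeds in $J=s^{-j}\mathcal V_p/s^n\mathcal V_p$. After an admissible extension, $J$ has a basis killed by $\partial_x$ and $\partial_t$. This basis is also killed by $\nabla$. In case (b) the reason is that $\nabla$ commutes with $\partial$, which is injective on quotients of $\Omega$.

So $\nabla$ acts on $J$ by applying $\epsilon$ to the coordinates. Since it preserves $H$, it kills the reduced echelon basis of $H$. Thus $M_1=\ker\nabla$ generates $M$. Horizontal elements that are independent over $K_1$ remain independent over $K$, so $M=K\otimes_{K_1}M_1$.

Now apply Lemma 2.2. In case (a), $D$ kills $M_1$. In case (b), both $K_1$ and $M_1$ are stable under $\partial_x$ and $\partial_t$. ∎

## 4 Computing the reduction group

Throughout this section, $M$ is a two-sided simple Lax algebra with $\Omega(M)\ne0$. By Lemmas 2.5(b) and 3.1(c), $\Omega(M)$ contains a copy $S_0$ of $S$. Let $\mathcal W$ be the quotient of $\Omega$ by a submodule that is maximal among those meeting $S_0$ trivially. Every nonzero submodule of $\mathcal W$ then contains $S_0$. It follows that

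$$\text{no nonzero finite-dimensional $K$-subspace of $\mathcal W$ is stable under a vector field.} \tag{2}$$

Indeed, the union of the finite-dimensional $D$-stable subspaces is a $K[\partial,\partial_t]$-module. If it were nonzero, its $Q$-span would contain $S_0$. The union itself would then meet $S_0$, against Lemma 2.5(c).

From now on variations are taken in $\mathcal W$. The image $\mathcal W_0$ of $\Omega_{K/k}$ is finitely generated over $K[\partial]$. In Sections 4.1 and 4.2 we enlarge $E$ so that no roots of $s$ are needed.

### 4.1 Conservation laws

Let $B$ be a subquotient of a block, with $A$ and $z$ as in (1). Then $\operatorname{tr}z=\partial^{-1}\delta\operatorname{tr}A$. A change of basis alters this by a series with coefficients in $\mathcal W_0$.

Call $B$ *local* if all coefficients of $\operatorname{tr}z$ lie in one finitely generated $K[\partial]$-submodule of $\mathcal W$. An extension of local modules is local.

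**Lemma 4.1.** *At every point $p_0$ with a nonzero exponent, some block with $\theta\neq0$ is not local.*

*Proof.* Consider the maps $Y\mapsto\Phi(\operatorname{ad}fY)$ from $M_Q$ to $\mathcal W$, for $f\in E$. Their common kernel is a proper $E$-stable submodule, so it is zero by Lemma 2.5(a). Since $M_Q$ is finite-dimensional, finitely many of them, given by $f_1,\dots,f_l$, are jointly injective.

The blocks grade the Lie algebra $\hat M_{p_0}$. So multiplication by $\theta(\partial)$ on $\hat M_{p_0}^\theta$ is a nonzero derivation. It equals $\operatorname{ad}a$ for some $a\in\hat M_{p_0}^0$.

Take $\Delta$ with coefficients in $\mathcal W_0$. Choose a finite set $\Sigma\ni p_0$ outside which the exponents vanish and $\Delta$, $\varpi$, the $f_i$ and the bracket are regular. Choose $j$ with $H^1(\mathcal V(j\Sigma))=0$. For each $n$ there is then a section $Y_n$ of $\mathcal V$ off $\Sigma$ such that
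$$Y_n\in s^{-n}a+s^{-j}\mathcal V_{p_0}\ \text{ at }p_0,\qquad Y_n\in s^{-j}\mathcal V_p\ \text{ at the other }p\in\Sigma .$$

In bases compatible with the blocks,
$$\Phi(\operatorname{ad}f_iY_n)\equiv-\sum_{p\in\Sigma}\operatorname{Res}_p\operatorname{tr}\big(\operatorname{ad}(f_iY_n)\,z_p\big)\varpi \pmod{\mathcal W_0}.$$
The terms of $Y_n$ with bounded poles involve a fixed finite set of coefficients of the $z_p$. The remaining term is
$$-\operatorname{Res}_{p_0}f_is^{-n}\sum_\theta\theta(\partial)\operatorname{tr}\big(z_{p_0}|_{\hat M^\theta_{p_0}}\big)\varpi .$$

Suppose that all blocks with $\theta\neq0$ at $p_0$ are local. Then all the $\Phi(\operatorname{ad}f_iY_n)$ lie in one finitely generated $K[\partial]$-module. Since $K[\partial]$ is Noetherian, joint injectivity shows that the $Y_n$ span a finitely generated module. The projection of such a module to $\hat M^0_{p_0}$ has bounded poles, because $\partial$ preserves $\Lambda^0$. This contradicts the choice of the $Y_n$. ∎

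### 4.2 A polynomial identity

Let $B$ be a subquotient of a block with $\theta\ne0$, and let $\Lambda$ be its induced lattice. A $K$-linear map $X:B\to B\hat\otimes\mathcal W$ has *order at most $m$* if $X(s^j\Lambda)\subset s^{j-m}\Lambda\hat\otimes\mathcal W$ for all $j$. The following consequence of (2) is proved in Appendix B.

**Lemma 4.2.** *If $X$ has finite order and commutes with $\partial$ and $\partial_t$, then $X=0$.*

**Lemma 4.3.** *The ring $\mathcal E=\operatorname{End}_{\mathcal Q}M_Q$ satisfies a polynomial identity.*

*Proof.* Enlarging $E$ replaces $\mathcal E$ by a matrix ring over it, so the enlargement made above is harmless. By Lemma 4.1, some block $\hat M_p^\theta$ with $\theta\ne0$ has an irreducible subquotient $B$ that is not local.

Let $e=\deg\theta$. Then $\partial$ is invertible on $B$, and $\partial^{-1}\Lambda=s^e\Lambda$. So $B$ is a finite-dimensional vector space over $\hat Q=K((\partial^{-1}))$, and so is the whole block.

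Let $T$ be a simple $\hat Q[\partial_t]$-submodule of $B$. The sum of the $s^jT$ is a $\hat Q$-subspace, hence closed, and hence stable under $K((s))$. It therefore equals $B$. So $\mathcal E_B=\operatorname{End}_{\hat Q[\partial_t]}B$ is a matrix ring over the division ring $\operatorname{End}T$.

Every $P\in\mathcal E_B$ is $K$-linear and of finite order. Lemma 4.2 applies to $\Delta_pP-(P\otimes1)\Delta_p$. In a topological $K$-basis of $B$ it gives
$$\delta P=[z,P].$$

Since $B$ is not local, there is a $K$-linear functional $\ell:\mathcal W\to K$ with the following properties. It kills $\mathcal W_0$, it kills the coefficients of $s^j$ in $z$ for $j\le0$, and $\ell(\operatorname{tr}z)\ne0$. Put $\zeta=\ell(z)$. This is a $K((s))$-linear operator with $\zeta\Lambda\subset s\Lambda$. It is not nilpotent, and it commutes with every $P$.

Let $r=\dim_{K((s))}B$ and $B'=\zeta^rB\ne0$. On $B'$ the operator $\zeta$ is invertible and topologically nilpotent, and $\zeta(B'\cap\Lambda)$ has finite codimension in $B'\cap\Lambda$. Hence $B'$ is a finite-dimensional vector space over the commutative field $K((\zeta))$. The simple ring $\mathcal E_B$ acts linearly on it. So $\operatorname{End}T$ embeds in a matrix ring over a commutative field.

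Finally, $M$ is dense in $\hat M_p$, so $\hat Q\otimes_QM_Q$ maps onto the block. Thus $T$ is one of its composition factors. The ring $\mathcal E$ acts on the $T$-isotypic part of a layer of the socle series. This gives a unital homomorphism from $\mathcal E$ to a matrix ring over $\operatorname{End}T$. It is injective, because $\mathcal E$ is simple by Lemma 2.5(b). ∎

### 4.3 The automorphic functions

**Theorem 4.4.** *Let $M$ be a two-sided simple Lax algebra over $E$ with $\Omega(M)\ne0$. There are a subfield $F\subset E$ of finite index and a simple Lax algebra $M^\flat$ over $F$ such that*
$$M\cong M^\flat\otimes_FE,\qquad \Omega(M)\cong M^\flat_Q,\qquad \operatorname{End}_{\mathcal Q}\Omega(M)=F .$$
*The module $\Omega(M)$ is simple, and*
$$\dim_Q\Omega(M)=\nu(M^\flat)=\frac{\nu(M)}{[E:F]}.$$
*As an abstract $\mathcal Q$-module, $\Omega(M)$ determines the pair $(F,M^\flat)$ up to isomorphism.*

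*Proof.* By Kaplansky's theorem, a primitive ring with a polynomial identity is finite-dimensional over its centre [He, Chapter 6]. So $\mathcal E$ is finite-dimensional over its centre $F$.

By Lemma 2.5(a), an element of $\mathcal E$ that commutes with $E$ preserves $M$. It therefore lies in $E$, since $M$ is absolutely irreducible. Hence $E$ is its own centraliser and contains $F$ with finite index. In particular $F$ is the function field of a curve over $k$.

By Tsen's theorem, $\mathcal E=\operatorname{Mat}_m(F)$ and $\operatorname{End}S=F$. By the double centraliser theorem, $m=[E:F]$. Thus $\operatorname{Hom}_{\mathcal Q}(S,M_Q)$ is a line over $E$, and
$$M_Q\cong S\otimes_FE .$$

Let $E'/F$ be the Galois closure of $E/F$, with group $G$, and put $M'=M\otimes_EE'$. The group $G$ acts semilinearly on $M'_Q=S\otimes_FE'$. By Lemma 2.5(a), $M'$ is the only irreducible submodule of $M'_Q$ over $(K\otimes E')[\partial,\partial_t]$, so $G$ preserves it. Put $M^\flat=(M')^G$. Galois descent gives $M^\flat\otimes_FE=M$ and $M^\flat_Q=S$.

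The space $\operatorname{Hom}_{\mathfrak s}(\wedge^2\mathfrak s,\mathfrak s)$ is one-dimensional. So the horizontal maps $\wedge^2M^\flat\to M^\flat$ form a line over $F$. A generator extends to a nonzero multiple of the bracket of $M$, and rescaling a bracket does not change its isomorphism class. This makes $M^\flat$ a simple Lax algebra.

By Lemma 3.1, $\Omega(M)=\Omega(M^\flat)$ is a nonzero quotient of the simple module $S$. So it is isomorphic to $S$, and Lemma 2.4 gives its dimension. Finally, $F=\operatorname{End}S$, and Lemma 2.5(a) recovers $M^\flat$ inside $S$. ∎

**Corollary 4.5.** *Under the same hypotheses, every point with a nonzero exponent yields infinitely many conservation laws. They are linearly independent modulo exact forms and forms whose coefficients are integrals.*

*Proof.* The trace of the Lax form on a block is a closed one-form, and so is each of its coefficients in $s$. By (2), integrals have zero variation in $\mathcal W$. If these coefficients spanned a finite-dimensional space modulo the stated forms, the block would be local. Now use Lemma 4.1. ∎

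## 5 Normal form for Lax pairs

Let $\mathfrak h\subset\mathfrak g\otimes\bar E$ be the Lie algebra of the Galois group of $\mathcal L$. Gauge transformations are allowed to be algebraic functions of the spectral parameter.

**Theorem 5.1.** *Let $\mathcal L$ be any Lax pair. After an admissible extension of $K$, it is gauge equivalent to*
$$\mathcal L_0+\sum_{i\geq1}\iota_i(\mathcal L_i).$$
*Here $\mathcal L_0$ takes values in the radical of $\mathfrak h$, and $\mathcal L_i$ is a Lax pair in an ALiA $\mathfrak A_i$. The $\iota_i:\mathfrak A_i\to\mathfrak h$ are $k$-linear homomorphisms with commuting images, which together span a Levi subalgebra over $\bar E$. Each $\mathcal L_i$ is of one of three types.*

- **One-sided.** *$\mathcal L_i(D)=0$ for some vector field $D$.*
- **Rigid.** *$\Omega(\mathcal L_i)=0$, and the coefficients of $\mathcal L_i$ are differentially algebraic over its exponents.*
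- **Generic.** *$\dim_Q\Omega(\mathcal L_i)=\nu(\mathcal L_i)$, the largest value possible for this irregularity. The pair contains at least $\nu(\mathcal L_i)$ arbitrary functions in every gauge. In the given gauge it contains at most that many besides its exponents.*

*The generic pairs are independent, in the sense that the sum of their modules $\Omega(\mathcal L_i)$ is direct.*

*Proof.* We treat the factors $N_j$ one at a time. If $N_j$ is one-sided, apply Lemma 3.2(a). If it is two-sided and $\Omega(N_j)=0$, apply Lemma 3.2(b).

Group the remaining factors by the isomorphism class of $\Omega(N_j)$. By Theorem 4.4, all members of one class are pull-backs of a single Lax algebra $M_i^\flat$, along embeddings of its field $F_i$ into $E$. They all have the same submodule $\Omega(M_i^\flat)\subset\Omega$. These submodules are simple and pairwise non-isomorphic, so their sum is direct. Directness and dimensions survive admissible extensions. Lemma 3.2(b), applied to $M_i^\flat$, now gives the pair $\mathcal L_i$.

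It remains to assemble these pairs. Let $\mathbb K$ be an algebraic closure of the fraction field of $R$. The Picard–Vessiot torsor is trivial over $\mathbb K$, so a gauge transformation brings $\mathcal L$ into $\mathfrak h\otimes\mathbb K$ [PS, Proposition 1.31].

Choose a Levi subalgebra $\bigoplus\mathfrak s_j$ of $\mathfrak h$. The $\mathfrak s_j$-component of the new pair defines $N_j\otimes\mathbb K$. It therefore differs from the pull-back of the corresponding $\mathcal L_i$ by a gauge transformation in $\operatorname{Aut}(\mathfrak s_j)(\mathbb K)$.

We absorb the diagram part of this transformation into the embedding $\mathfrak A_i\to\mathfrak s_j$, and lift its inner part to the Levi subgroup. Let $\iota_i$ be the sum of the embeddings that belong to $\mathcal L_i$. ∎

## 6 Reductions of the chiral and $N$-wave systems

We now specialise to the two general systems of [ZM, ZS], for a complex semisimple $\mathfrak g$.

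**(I) Chiral systems.** For disjoint finite sets $\Gamma_x,\Gamma_t\subset\mathbb C$, let
$$U=\sum_{a\in\Gamma_x}\sum_{j=1}^{n_a}\frac{U_{a,j}}{(\lambda-a)^j},\qquad V=\sum_{b\in\Gamma_t}\sum_{j=1}^{n_b}\frac{V_{b,j}}{(\lambda-b)^j}.$$
The principal chiral field has simple poles at $\Gamma_x=\{1\}$ and $\Gamma_t=\{-1\}$.

**(II) $N$-wave systems.** Let $a,b$ lie in a Cartan subalgebra $\mathfrak t$, with $a$ regular, and let $q\in\mathfrak t^\perp$. Put
$$U=\lambda a+[a,q],\qquad V=\lambda b+[b,q].$$

**Definition 6.1.** A *reduction* is a prime ideal, stable under $\partial_x$ and $\partial_t$, in the ring of differential polynomials in the unknowns modulo the zero curvature equations.

Let $K$ be the algebraic closure of the fraction field of the quotient ring. Both systems are evolutionary in a generic direction, so Section 2 applies. The constraints may be of any order, and no symmetry is assumed.

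Let $\Omega^{\rm int}\subset\Omega$ be the $Q$-span of the variations of all integrals. Its dimension $c$ is the number of differentially independent integrals.

**Theorem 6.1.** *Consider any reduction of* (I) *or* (II). *After an admissible extension, its Lax pair has the normal form of Theorem 5.1. The coefficients of the one-sided pairs are integrals, and those of the rigid pairs are differentially algebraic over the integrals.*

*If the reduction is completely reducible, then $\mathcal L_0$ is central in $\mathfrak h$ and*
$$\Omega=\Omega^{\rm int}\oplus\bigoplus_{\mathcal L_i\ \rm generic}\Omega(\mathcal L_i),\qquad d=c+\sum_{\mathcal L_i\ \rm generic}\nu(\mathcal L_i).$$
*In general, $0\le d-c-\sum_{\rm generic}\nu(\mathcal L_i)\le\nu(\mathfrak n)$.*

*Proof. Step 1: the exponents.* In (I), the operator $\partial_t$ preserves the standard lattice $\Lambda_{\rm st}$ at $a\in\Gamma_x$. So every exponent there has the form $\kappa\,dx$, and closedness gives $\partial_t\kappa=0$. The situation at $\Gamma_t$ is symmetric.

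In (II), the usual formal gauge transformation $1+O(\lambda^{-1})$ makes the pair $\mathfrak t$-valued, of the form $\lambda(a\,dx+b\,dt)+O(\lambda^{-1})$.

In both cases the coefficients of the exponents are integrals, and (1) gives
$$\Delta_\infty=\delta+O(\lambda^{-1}). \tag{3}$$
Moreover, for a one-sided factor we may take $D$ with constant coefficients. Then $\mathcal L_i(D)=0$ and flatness imply $D\mathcal L_i=0$. So the coefficients of $\mathcal L_i$ are integrals, and $\Omega(\mathcal L_i)\subset\Omega^{\rm int}$ by Lemma 3.1(a).

*Step 2: modulo $\Omega^{\rm int}$, every $\Delta_p$ preserves $\Lambda_{\rm st}$.* This is clear at regular points and at $\infty$. Let $p\in\Gamma_x$; the case of $\Gamma_t$ is symmetric. Take a root of $s$ if necessary, and choose an adapted lattice $\Lambda$ with $s^n\Lambda\subset\Lambda_{\rm st}\subset s^{-n}\Lambda$.

The commuting operators $\partial_x-\kappa$ and $\partial_t$ act on $J=s^{-n}\Lambda/s^n\Lambda$, where $\kappa$ depends on the block. After an admissible extension, $J$ has a basis killed by both. Modulo $\Omega^{\rm int}$ we have $\delta\kappa=0$. So $\Delta_p$ acts on $J$, commutes with both operators, and kills this basis.

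The subspace $\Lambda_{\rm st}/s^n\Lambda$ is stable under $\partial_t$. The coordinates of its reduced echelon basis are therefore integrals. Hence $\Delta_p$ preserves it modulo $\Omega^{\rm int}$.

*Step 3: $\Omega=\Omega(N)+\Omega^{\rm int}$.* Work modulo the right-hand side. By Lemma 3.1(b), all the $\Delta_p$ equal $\delta-Z$ for one rational matrix $Z$. By Step 2, $Z$ has no poles, and by (3) it vanishes at $\infty$. So $Z=0$, which gives $\delta U=\delta V=0$. The variations of the coefficients of $U$ and $V$ generate $\Omega$, and the claim follows.

*Step 4: the sum is direct.* Under a Picard–Vessiot extension of $K$, the Galois group of $M_i^\flat$ is replaced by a normal subgroup. This subgroup is nontrivial, since $M_i^\flat$ has nonzero exponents. The adjoint group is simple and connected, so $M_i^\flat$ remains a simple Lax algebra under admissible extensions.

By Lemma 2.5(c), no nonzero element of $\bigoplus_{\rm generic}\Omega(\mathcal L_i)$ is killed by a vector field. On the other hand, $\Omega^{\rm int}$ is a sum of one-dimensional modules $Q\,\delta f$ with $f$ an integral. Every nonzero submodule of it contains a copy of one of these, and so contains a nonzero element killed by a vector field. The intersection is therefore zero.

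The theorem now follows from Step 3 and Lemma 3.1(d). ∎

**Corollary 6.2.** *Let $\mathfrak g$ be simple. Consider a reduction whose Galois group is the whole adjoint group and for which $d>c$. Then there is a rational function $f(\lambda)$, of degree $m$ say, such that the Lax pair is gauge equivalent to the pull-back under $f$ of a generic pair, and*
$$d=c+\nu(N)/m .$$
*For the principal chiral field one may take $f=\left(\frac{\lambda+1}{\lambda-1}\right)^m$.*

*Proof.* The only factor is $N$, and it is generic by Theorem 6.1. Theorem 4.4 and Lüroth's theorem give $F=k(f)$.

The points with nonzero exponents form a union of fibres of $f$. For the principal chiral field, two-sidedness forces these points to be exactly $1$ and $-1$. Their exponents are multiples of $dx$ and $dt$ respectively, so they lie in different fibres. Hence $f$ is totally ramified at both points. ∎

When $k(\lambda)/k(f)$ is Galois, its group is one of Klein's groups, as in [LM, KLS]. Otherwise the reduction group acts on the Galois closure, which may have positive genus.

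**Example 6.1.** Take the principal chiral field for $\mathfrak{sl}_2$, and a reduction with non-solvable Galois group and $d>c$. At each pole, the nonzero exponents $\pm\theta$ have degree $1$ or $\frac12$. The exponents of $M^\flat$ also have degrees in $\frac12\mathbb Z$. So either $m=1$, or $m=2$ and both degrees equal $1$. Consequently $d-c\in\{2,3,4\}$. The value $2$ is that of the sine-Gordon equation.

Table 1 shows how the formula distributes the familiar Cauchy data of some classical models. It serves as an illustration and is not used in the proofs.

| Model | $m$ | $\nu(N)/m$ | $c$ | $d$ |
|---|---|---|---|---|
| Principal chiral field, $\mathfrak g$ of dimension $n$ and rank $r$ | $1$ | $2(n-r)$ | $2r$ | $2n$ |
| Sigma model on a symmetric space of dimension $n$ and rank $r$ | $2$ | $2(n-r)$ | $2r$ | $2n$ |
| Its Pohlmeyer reduction | $2$ | $2(n-r)$ | $0$ | $2(n-r)$ |
| One uniton in $\mathbb{CP}^1$, complexified | – | $0$ | $2$ | $2$ |

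*Table 1: Arbitrary functions in reductions of the principal chiral field.*

## 7 Conclusions

Automorphic Lie Algebras are forced on any simple two-sided Lax pair that contains an arbitrary function beyond its exponents. Its module of variations is simple, the endomorphisms of that module are the automorphic functions, and its dimension is the irregularity of the automorphic pair.

For the chiral and $N$-wave systems, this leaves three sources of functional constraints on a completely reducible reduction: a subalgebra, a reduction group, and relations among characteristic integrals. If such a reduction is not determined by its integrals and finitely many constants, then it has infinitely many conservation laws, by Corollary 4.5.

The results have three limits.

- The classification ignores finitely many constants of integration, so the rigid pairs are not classified.
- When $\mathfrak n\ne0$, the components in $\mathfrak n$ satisfy a triangular system of linear equations over the others. We bound the number of functions they contribute, but do not classify the constraints on them.
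- Reality conditions, nonlocal reductions and moving poles lie outside Definitions 2.1 and 6.1.

## A Formal decomposition

*Proof of Lemma 2.3.* This is the usual formal reduction of a singularly perturbed system [W]. First let $D$ be one of $\partial_x,\partial_t$. We show that the module splits into pieces, each having a lattice stable under $D-\kappa$ for some $\kappa\in s^{-1}K[s^{-1}]$.

If $D$ vanishes on $K$, use generalised eigenspaces. Otherwise choose a cyclic vector $v$. After subtracting a scalar from $D$, we may assume that $v$ is annihilated by $D^r+a_2D^{r-2}+\dots+a_r$. If all the $a_i$ are regular, then $v,\dots,D^{r-1}v$ span a stable lattice.

If not, let $\mu>0$ be the maximum of the pole order of $a_i$ divided by $i$. Take a root of $s$ so that $\mu$ is an integer. In the basis $s^{\mu i}D^iv$, the matrix of $D$ is $s^{-\mu}(A_0+O(s))$, where $A_0$ is traceless and not nilpotent. So $A_0$ has two distinct eigenvalues. The system can then be block diagonalised order by order, and we conclude by induction on $r$.

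There are no nonzero $D$-morphisms between pieces with different $\kappa$, because $D$ raises pole orders on their Hom space. So the decomposition is canonical, and the other derivation preserves it. Decomposing again, we obtain pieces on which $\partial_x-\kappa$ and $\partial_t-\omega$ each preserve a lattice.

On a piece of rank $r$, the polar part of the trace of the Lax form is $r\theta$, where $\theta=\kappa\,dx+\omega\,dt$. Hence $\theta$ is closed, and the two operators commute. Their powers are bounded, so the images of any lattice under all monomials in them span a common stable lattice. Compatibility with duals and tensor products follows from uniqueness. ∎

## B The transport equation

*Proof of Lemma 4.2.* Let $\kappa=\theta(\partial)$, with pole order $e\ge1$. Choose $v\in K$ such that $D=\partial_t-v\partial$ has $\eta=\theta(D)$ of pole order less than $e$. The operators $\partial'=\partial-\kappa$ and $D'=D-\eta$ preserve $\Lambda$.

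Suppose that $X\ne0$ has order exactly $m$. On $K$-linear maps of finite order, define commuting operators
$$s_1X=s\circ X,\qquad s_2X=X\circ s,\qquad \tau=s_2s_1^{-1}.$$
The ring $K[[s_2]][\tau]$ acts without raising orders. Since $X$ commutes with $\partial$ and $D$,
$$(\kappa(s_1)-\kappa(s_2))X=-[\partial',X],\qquad(\eta(s_1)-\eta(s_2))X=-[D',X]. \tag{4}$$
Both right-hand sides have order at most $m$.

The expression $s_2^e(\kappa(s_1)-\kappa(s_2))$ is a polynomial of degree $e$ in $\tau$. Its leading coefficient is some $\kappa_e\in K^*$, and it reduces to $\kappa_e(\tau^e-1)$ modulo $s_2$. By Hensel's lemma it equals
$$\kappa_e\prod_{\xi^e=1}(\tau-\tau_\xi),\qquad \tau_\xi\in\xi+s_2K[[s_2]].$$

Put $\Pi_\xi=\prod_{\xi'\ne\xi}(\tau-\tau_{\xi'})$. Modulo $s_2$, these polynomials generate the unit ideal of $k[\tau]$. So for some $\xi$, the map $X'=\Pi_\xi X$ has order exactly $m$. By (4), $(\tau-\tau_\xi)X'$ has order at most $m-e$.

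Division with remainder gives
$$\eta(s_1)-\eta(s_2)=g(s_2)+(\tau-\tau_\xi)h,\qquad g\in K((s)),\quad h\in s_2^{1-e}K[[s_2]][\tau].$$
Hence $(\eta(s_1)-\eta(s_2))X'$ equals $g(s_2)X'$ up to terms of order less than $m$. By (4) it also equals $-[D',X']+D(\Pi_\xi)X$. The last term has order less than $m$, since $\Pi_\xi$ has constant coefficients modulo $s_2$.

It follows that $g$ is regular. It also follows that the leading symbol $\sigma$ of $X'$ satisfies
$$[D',\sigma]+g(0)\sigma=0 .$$
Restrict $\sigma$ to a graded piece $s^j\Lambda/s^{j+1}\Lambda$ on which it is nonzero. Its matrix entries then span a nonzero finite-dimensional $D$-stable subspace of $\mathcal W$. This contradicts (2). ∎

## References

[BM] R. T. Bury, A. V. Mikhailov, *Automorphic Lie algebras and corresponding integrable systems*, arXiv:2010.11316.

[CGP] V. Chernousov, P. Gille, A. Pianzola, *Three-point Lie algebras and Grothendieck's dessins d'enfants*, arXiv:1311.7097.

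[GGIK] V. S. Gerdjikov, G. G. Grahovski, R. I. Ivanov, N. A. Kostov, *N-wave interactions related to simple Lie algebras. $\mathbb Z_2$-reductions and soliton solutions*, Inverse Problems 17 (2001), 999–1015.

[H] G. Harder, *Halbeinfache Gruppenschemata über Dedekindringen*, Invent. Math. 4 (1967), 165–191.

[He] I. N. Herstein, *Noncommutative Rings*, Carus Mathematical Monographs 15, 1968.

[J] J. Johnson, *Kähler differentials and differential algebra*, Ann. of Math. 89 (1969), 92–98.

[K] V. Knibbeler, *A uniform construction of Chevalley normal forms for automorphic Lie algebras on the Riemann sphere*, arXiv:2503.17801.

[Ka] D. J. Kaup, *Closure of the squared Zakharov–Shabat eigenstates*, J. Math. Anal. Appl. 54 (1976), 849–864.

[KLS] V. Knibbeler, S. Lombardo, J. A. Sanders, *Higher dimensional Automorphic Lie Algebras*, arXiv:1504.06777.

[Kr] I. Krichever, *Vector bundles and Lax equations on algebraic curves*, Comm. Math. Phys. 229 (2002), 229–269.

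[LM] S. Lombardo, A. V. Mikhailov, *Reduction groups and automorphic Lie algebras*, Comm. Math. Phys. 258 (2005), 179–202.

[LS] S. Lombardo, J. A. Sanders, *On the classification of automorphic Lie algebras*, arXiv:0912.1697.

[M] A. V. Mikhailov, *The reduction problem and the inverse scattering method*, Physica D 3 (1981), 73–117.

[Ma] M. Marvan, *On zero-curvature representations of partial differential equations*, in Differential Geometry and Its Applications (Opava, 1992), 103–122.

[MSY] A. V. Mikhailov, A. B. Shabat, R. I. Yamilov, *The symmetry approach to the classification of non-linear equations*, Russian Math. Surveys 42:4 (1987), 1–63.

[P] K. Pohlmeyer, *Integrable Hamiltonian systems and interactions through quadratic constraints*, Comm. Math. Phys. 46 (1976), 207–221.

[PS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.

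[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Mathematics 224, Springer, 1971.

[U] K. Uhlenbeck, *Harmonic maps into Lie groups (classical solutions of the chiral model)*, J. Differential Geom. 30 (1989), 1–50.

[V] T. Valchev, *On Mikhailov's reduction group*, Phys. Lett. A 379 (2015), 1877–1880.

[W] W. Wasow, *Linear Turning Point Theory*, Springer, 1985.

[ZM] V. E. Zakharov, A. V. Mikhailov, *Relativistically invariant two-dimensional models of field theory which are integrable by means of the inverse scattering problem method*, Soviet Phys. JETP 47 (1978), 1017–1027.

[ZS] V. E. Zakharov, A. B. Shabat, *Integration of nonlinear equations of mathematical physics by the method of inverse scattering II*, Funct. Anal. Appl. 13 (1979), 166–174.
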